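\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\ts}{\operatorname{ts}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TS}{\textsc{Treespan}}
\newcommand{\CTS}{\textsc{Capacitated Treespan}}
\newcommand{\TCMIS}{\textsc{Tree-Chained Multicolor Independent Set}}
\newcommand{\problembox}[4]{\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}
#1\\ \textbf{Input:} #2\\ \textbf{Parameter:} #3\\ \textbf{Question:} #4
\end{minipage}}\medskip}

\begin{document}
\title{The Treespan Problem is XALP-complete, Even on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Treespan is the analogue of bandwidth for tree-shaped layouts. It measures how sparse the rows of a Cholesky factor can be made by reordering a matrix. We prove that deciding whether a graph has treespan at most $k$ is XALP-complete with parameter $k$, even if the graph is a tree. The same reduction proves NP-completeness on trees, which settles the unbounded-degree case of a question of Fomin, Heggernes and Telle. It also shows that an algorithm for $n$-vertex trees with running time $f(k)n^{o(k)}$ would yield such an algorithm for $k$-\textsc{Clique}. The proof goes through a variant of the problem in which every vertex has its own capacity.
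\end{abstract}


\section{Introduction}\label{sec:intro}

When a sparse positive definite matrix is factored as $LL^{\mathsf T}$, the sparsity of $L$ depends on the order in which the rows and columns are eliminated. Choosing this order is a problem about the graph of the matrix. Minimizing the total number of nonzeros of $L$ is the minimum fill-in problem. Minimizing the largest number of off-diagonal nonzeros in a column gives the treewidth of the graph, and doing the same for the rows gives its \emph{treespan}~\cite{FHT,Liu}. In graph terms, we arrange the vertices in a rooted tree and charge each vertex for the subtree that connects it to its neighbors below it. If the rooted tree is required to be a path, we recover the bandwidth.

Treespan was introduced by Fomin, Heggernes and Telle~\cite{FHT}, who characterized it by a search game, by tree decompositions and by elimination trees. They showed that it is NP-hard to compute, and asked whether it can be computed in polynomial time on trees of maximum degree larger than three. Rautenbach~\cite{Rautenbach} gave lower bounds on the parameter. Dregi~\cite{Dregi} gave a polynomial-time algorithm for trees of any fixed maximum degree. More recently, Jacob, Lochet and Paul~\cite{JLP} proved that treespan is polynomially tied to domino treewidth. To our knowledge, the complexity on arbitrary trees has remained open.

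The parameterized complexity of the three related problems is well understood. With the solution value as parameter, treewidth and minimum fill-in are fixed-parameter tractable~\cite{Bodlaender,KST}, while bandwidth is XNLP-complete~\cite{BGNS}. Treespan is known to be in XP~\cite{Dregi}, but we are not aware of a fixed-parameter algorithm or of a parameterized hardness result for it.

We answer both questions with one reduction: \TS{} is NP-complete on trees, and it is complete for the class XALP of Bodlaender et al.~\cite{BGJPP} both on general graphs and on trees. In particular, it is $W[t]$-hard for every $t$. Other decomposition problems are known to be XALP-complete, such as \textsc{Tree-Partition-Width}~\cite{BGJ} and \textsc{Triangulating Colored Graphs}~\cite{deVlas}, but those two are trivial on trees. The obstacle on trees is that a layout can usually move a whole pendant subtree into a branch of its own, at a cost of one unit to a single vertex. We therefore first work with individual vertex capacities, which let us decide exactly where that unit is available, and then simulate the capacities by pendant trees.


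\section{Definitions and Preliminary Results}\label{sec:prelims}

Graphs are finite, simple and undirected, and $[m]$ denotes $\{1,\dots,m\}$. For a vertex set $C$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$. Throughout, $n$ is the input size and $f$ is a computable function. By a \emph{log-space reduction} we mean a many-one reduction that uses $\bigo(\log n)$ working space and bounds the new parameter by a computable function of the old one. Such a reduction runs in polynomial time, so it preserves both NP-hardness and XALP-hardness.

\subsubsection{Layouts and Treespan.}
In a rooted tree, ancestors and descendants are always meant to be proper. We picture the root at the top.

\begin{definition}[Treespan]
A \emph{layout} of a graph $G$ is a rooted tree $F$ on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. For a vertex $v$, let $S_F(v)$ be the set of descendants $x$ of $v$ such that $x$ or a descendant of $x$ is adjacent to $v$ in $G$. The \emph{span} of $v$ is $|S_F(v)|$, and the span of $F$ is the largest span of a vertex. The \emph{treespan} $\ts(G)$ is the smallest span of a layout of $G$.
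\end{definition}

This is the elimination-tree definition from~\cite{FHT}, in the form given in~\cite{JLP}. The word ``neighbor'' will always refer to the graph and never to its layout.

\problembox{\TS}{A graph $G$ and an integer $k$}{$k$}{Is $\ts(G)\le k$?}

Our intermediate problem gives each vertex its own bound. A layout that respects all of these bounds is called \emph{feasible}.

\problembox{\CTS}{A graph $H$ and, for each vertex $v$, an integer capacity $c(v)\ge 0$ written in unary}{The largest capacity}{Does $H$ have a layout in which every vertex $v$ has span at most $c(v)$?}

We will use the following basic facts.

\begin{proposition}\label{prop:basic}
Let $F$ be a layout of a graph $G$ of maximum degree $\Delta$.
\begin{enumerate}[label=(\roman*)]
\item\label{basic:path} Let $w$ be a neighbor and a descendant of $v$. Suppose that $m$ further neighbors of $v$ are descendants of $v$ and do not lie on the path from $v$ to $w$ in $F$. Then $v$ has span at least $\dist_F(v,w)+m$.
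\item\label{basic:restrict} If $G[U]$ is connected, then the ancestor relation of $F$ restricted to $U$ defines a layout $F|U$ of $G[U]$, and $S_{F|U}(v)\subseteq S_F(v)\cap U$ for all $v\in U$.
\item\label{basic:degree} We have $\Delta\le 2\ts(G)$. If $G$ is a tree, then also $\ts(G)\le\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{sec:remaining}. \qed
\end{proof}

\subsubsection{XALP.}
A parameterized problem belongs to XALP if it can be decided by an alternating Turing machine that uses $f(k)\log n$ space and whose computation tree has $f(k)n^{\bigo(1)}$ nodes~\cite{BGJPP}. Forbidding universal steps gives the subclass XNLP. Every XALP-hard problem is XNLP-hard, and hence $W[t]$-hard for all $t$. The following problem is XALP-complete~\cite{BGJPP}.

\problembox{\TCMIS{} (TCMIS)}{A binary tree $T$, an integer $q$, and a graph $X$ whose vertices are partitioned into \emph{classes}, with $q$ classes for each node of $T$. Every edge of $X$ joins two different classes whose nodes are equal or adjacent.}{$q$}{Does $X$ have an independent set with exactly one vertex in each class?}

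The case where $T$ has one node already contains $q$-\textsc{Clique}. To see this, take $q$ copies of the vertex set of a graph as the classes. Join two vertices from different classes if they are copies of equal or nonadjacent vertices.


\section{Main Results}\label{sec:main}

The main result rests on one algorithm and two reductions.

\begin{theorem}\label{thm:member}
\TS{} belongs to XALP. It can be solved deterministically in time $f(k)n^{k+\bigo(1)}$.
\end{theorem}

\begin{theorem}\label{thm:plugs}
There is a log-space reduction from \CTS{} to \TS{} that maps trees to trees. If the largest capacity is $K$, then the new parameter is at most $\max(4,2K)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
There is a log-space reduction from TCMIS to \CTS{} whose output is a tree with all capacities at most $18q+7$.
\end{theorem}

Theorems~\ref{thm:member} and~\ref{thm:plugs} are proved in Sections~\ref{sec:member} and~\ref{sec:plugs}. The construction for Theorem~\ref{thm:hard} is given in Section~\ref{sec:hard} and verified in Appendix~\ref{sec:correct}.

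\begin{theorem}[Main Result]\label{thm:main}
\TS{} is XALP-complete, both on general graphs and on trees. On trees it is also NP-complete, and it is XALP-complete when parameterized by the maximum degree.
\end{theorem}
\begin{proof}
The two reductions compose to a log-space reduction from TCMIS to \TS{} on trees with $k\le 50q$. Together with Theorem~\ref{thm:member}, this gives XALP-completeness. Starting from \textsc{Clique} gives NP-hardness, and a layout serves as an NP certificate. By Proposition~\ref{prop:basic}\ref{basic:degree}, an instance on a tree is trivial unless $k<\Delta\le 2k$, so the parameters $k$ and $\Delta$ are interchangeable. \qed
\end{proof}

The trees needed for NP-hardness are quite restricted.

\begin{proposition}\label{prop:pathwidth}
There is a constant $p$ such that \TS{} is NP-complete on trees of pathwidth at most $p$.
\end{proposition}
\begin{proof}
See Appendix~\ref{sec:remaining}. \qed
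\end{proof}

We turn to lower bounds on time and space. A refutation of the Exponential Time Hypothesis has been announced (see~\cite{LV}), so we state the time bound directly in terms of \textsc{Clique}.

\begin{corollary}\label{cor:time}
If $q$-\textsc{Clique} has no $f(q)n^{o(q)}$-time algorithm, then \TS{} on trees has no $f(k)n^{o(k)}$-time algorithm.
\end{corollary}
\begin{proof}
The reduction from $q$-\textsc{Clique} has $k\le 50q$, and it runs in polynomial time with an exponent independent of $q$. \qed
\end{proof}

Pilipczuk and Wrochna~\cite{PW} conjectured that \textsc{Longest Common Subsequence} on $k$ strings has no algorithm that uses $n^{f(k)}$ time and $f(k)n^{\bigo(1)}$ space simultaneously.

\begin{corollary}
Under this conjecture, \TS{} on trees has no such algorithm either.
\end{corollary}
\begin{proof}
\textsc{Longest Common Subsequence} belongs to XNLP~\cite{EST}. By Theorem~\ref{thm:main}, it has a parameterized reduction to \TS{} on trees that runs in time $f(k)n^{\bigo(1)}$. Composing with this reduction preserves both resource bounds. \qed
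\end{proof}

Under these assumptions, the exponent in Theorem~\ref{thm:member} must be linear in $k$, and no XP algorithm for the problem works in polynomial space.


\section{XALP Membership of \TS}\label{sec:member}

We build a layout from the root downwards, one connected component at a time. As in the membership proofs of~\cite{BGJ,deVlas}, a component is stored through its small boundary and is recovered with Reingold's log-space algorithm for undirected connectivity~\cite{Reingold}. In addition, we record how much span each boundary vertex has left.

Fix $G$ and $k$. Let $G[C]$ be connected and let $F$ be a layout of $G[C]$. A vertex $u\in N(C)$ \emph{pays} for $x\in C$ if $x$ or a descendant of $x$ is a neighbor of $u$. A \emph{budget} for $C$ is a function $b\colon N(C)\to\{0,\dots,k\}$, which we extend by zero to all other vertices. The pair $(C,b)$ is \emph{good} if $G[C]$ has a layout of span at most $k$ in which each $u\in N(C)$ pays for at most $b(u)$ vertices.

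\begin{lemma}\label{lem:recursion}
The pair $(C,b)$ is good if and only if there are a vertex $x\in C$ and, for each component $D$ of $G[C]-x$, a good pair $(D,b_D)$ such that
\begin{equation}\label{eq:budget}
\sum_D b_D(x)\le k \qquad\text{and}\qquad 1+\sum_D b_D(u)\le b(u)\quad\text{for all } u\in N(C).
\end{equation}
\end{lemma}
\begin{proof}
Given layouts for the pairs $(D,b_D)$, make their roots the children of $x$. The span of $x$ is the total number of vertices for which it pays in these layouts. A vertex $u\in N(C)$ pays for the same vertices as before, and also for $x$. So~\eqref{eq:budget} shows that $(C,b)$ is good.

Conversely, let $F$ witness that $(C,b)$ is good and let $x$ be its root. By Proposition~\ref{prop:basic}\ref{basic:restrict}, each $F|D$ has span at most $k$. Let $b_D(u)$ be the number of vertices for which $u$ pays in $F|D$. The vertices for which $x$ pays lie in $S_F(x)$. If $u\in N(C)$ pays for a vertex in $F|D$, then it also does so in $F$, where it pays for $x$ as well. Since the components are disjoint, \eqref{eq:budget} follows. \qed
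\end{proof}

\begin{proof}[of Theorem~\ref{thm:member}]
The treespan of a graph is the maximum over its components, which we can check separately. So let $G$ be connected. Then $\ts(G)\le k$ exactly when $V(G)$ with the empty budget is good. The machine starts with this pair. It stores a pair $(C,b)$ as the set $N(C)$, one vertex of $C$, and $b$. It repeats the following steps.
\begin{itemize}
\item Guess a vertex $x\in C$.
\item For each component $D$ of $G[C]-x$, compute $N(D)$ and the smallest vertex of $D$. Reject if there are more than $k$ components or if some $N(D)$ has more than $k$ vertices.
\item Guess the budgets $b_D$, and reject if \eqref{eq:budget} fails.
\item Accept if there are no components. Otherwise, branch universally into the pairs $(D,b_D)$.
\end{itemize}
By Lemma~\ref{lem:recursion}, acceptance implies $\ts(G)\le k$. If $\ts(G)\le k$, then applying the lemma recursively supplies guesses that satisfy~\eqref{eq:budget}. These guesses assemble into a layout of span at most $k$ in which each set $D$ consists of one vertex and all its descendants. They also pass the two size tests. Each component of $G[C]-x$ contains a neighbor of $x$, so there are at most $k$ components. Each vertex of $N(D)$ is an ancestor of the top vertex of $D$ at distance at most $k$, so $|N(D)|\le k$.

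The set $C$ is a component of $G-N(C)$, so all steps reduce to connectivity tests after deleting at most $k+1$ stored vertices. They take $f(k)\log n$ space and $f(k)n^{\bigo(1)}$ time. Each vertex is guessed as $x$ at most once in the entire computation tree, which therefore has $f(k)n^{\bigo(1)}$ nodes. This proves membership in XALP. Finally, at most $(n+1)^{k+1}(k+1)^k$ different pairs can be stored, and evaluating each of them once gives the deterministic algorithm. \qed
\end{proof}


\section{Plugs and Capacities}\label{sec:plugs}

To give a vertex $v$ capacity $c(v)$, we would like to attach $k-c(v)$ new neighbors that have to be descendants of $v$. Leaves do not work, since a layout can put them above $v$. In this section we construct a pendant tree that does work. It starts from a vertex of degree $2k$, a familiar source of rigidity in hardness proofs for the bandwidth of trees~\cite{GGJK,Monien}.

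Fix an integer $d\ge 3$ and put $k=\binom d2+1$. Note that $k\ge d$.

\begin{definition}[Plug]
The \emph{plug} is the following tree with a distinguished \emph{center} $z$. For a vertex other than $z$, its neighbor towards $z$ is called \emph{inner} and its other neighbors are called \emph{outer}.
\begin{itemize}
\item The center has $2k$ neighbors: a vertex $h$ and $2k-1$ \emph{arms}.
\item The vertex $h$ has one outer neighbor. This is a leaf $r$, called the \emph{tip}.
\item Each arm has $d$ outer neighbors: $d-1$ leaves and one \emph{heavy} vertex.
\item Each heavy vertex is the root of a complete $k$-ary tree of height three, with $k^3$ leaves.
\end{itemize}
\end{definition}

The plug has $\bigo(k^4)$ vertices. Its purpose is to use up the entire span of its tip.

\begin{proposition}\label{prop:plug}
The plug has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{plug:exists} It has a layout of span at most $k$ whose root is the tip.
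\item\label{plug:forced} In every layout of span at most $k$, the tip has span exactly $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
In a layout of the plug, we say that $z$ is at \emph{level} $0$ and that its $i$-th ancestor is at level $i$. Other vertices have no level.

For \ref{plug:exists}, put $k-1$ arms at levels $1,\dots,k-1$ and put $h$ at level $k$. Then, for $i=d-1,\dots,1$ in this order, fill the next $d-i$ levels with leaves adjacent to the arm at level $k-i$. These are $\binom d2=k-1$ leaves in total. Put $r$ at level $2k$. Every remaining vertex becomes a child of its inner neighbor.

The vertices $z$, $h$ and $r$ have span $k$. The arm at level $k-i$ has span $k-i+\min(i,d)\le k$. If $i<d$, then its group of leaves is followed by $i-1$ nonempty groups. These leaves thus have level at most $2k-i$ and span at most $k$. The span of any other vertex is its number of outer neighbors, which is at most $k$.

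For \ref{plug:forced}, consider a layout of span at most $k$. At most $k$ neighbors of $z$ are descendants of $z$, and the others have level at most $k$. Hence all of the levels $1,\dots,k$ hold neighbors of $z$. We repeatedly use the following consequence of Proposition~\ref{prop:basic}\ref{basic:path}.
\begin{quote}
$(*)$ Let $v$ be at level $i$ and let its inner neighbor be at level $j<i$. Suppose that $v$ has $m$ outer neighbors, none of them at a level between $j$ and $i$. Then at least $m-k+i-j$ of them are at levels $i+1,\dots,i+k$.
\end{quote}
Call the distance from $z$ in the plug the \emph{generation} of a vertex. By $(*)$, an arm at level $k-i$ has at least $d-i$ outer neighbors above it. They have generation two, so they lie at levels $k+1,\dots,2k-i$.

Suppose first that $h$ is at level $k$. Then the arms at levels $k-1,\dots,k-d+1$ have at least $\binom d2=k-1$ outer neighbors at levels $k+1,\dots,2k-1$, and these fill those levels. By $(*)$, the tip lies at one of the levels $k+1,\dots,2k$. So it is at level $2k$ and has span $k$.

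It remains to rule out that level $k$ holds an arm. In that case, at most one of the levels $k-1,\dots,k-d+1$ holds $h$ and the others hold arms. The levels $k+1,\dots,2k$ therefore contain at least
\[
d+\binom d2-(d-1)=k
\]
vertices of generation two, and nothing else. All outer neighbors of the arm at level $k$ are among them. Let its heavy neighbor be at level $k+p$, where $p\in[k]$. We apply $(*)$ three more times. Its hypothesis holds each time because all intermediate levels are filled by earlier generations than that of the outer neighbors.
\begin{itemize}
\item The heavy vertex has at least $p$ outer neighbors above it, at levels up to $2k+p$. They fill the levels $2k+1,\dots,2k+p$.
\item The highest of these is at distance $k$ from the heavy vertex. Its $k$ outer neighbors fill the levels $2k+p+1,\dots,3k+p$.
\item The two highest of those have at least $k$ and $k-1$ outer neighbors above them. All of these must lie at the $k$ levels $3k+p+1,\dots,4k+p$.
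\end{itemize}
Since $2k-1>k$, this is a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:plugs}]
Let $(H,c)$ have largest capacity $K$. Choose the least $d\ge3$ for which $k=\binom d2+1\ge K$. Increasing $d$ by one at most doubles this value, so $k\le\max(4,2K)$. For each vertex $v$ of $H$, add $k-c(v)$ copies of the plug and join their tips to $v$. The resulting graph $G$ can be written down in logarithmic space, and it is a tree if $H$ is. We show that $\ts(G)\le k$ if and only if $H$ has a feasible layout. Both conditions can be checked per component, so we assume that $H$ is connected.

Given a feasible layout of $H$, lay out each plug as in Proposition~\ref{prop:plug}\ref{plug:exists} and make its tip a child of its neighbor $v$ in $H$. This adds one to the span of $v$ and changes no other span. The final layout has span at most $k$.

Conversely, let $F$ be a layout of $G$ of span at most $k$, and consider a plug whose tip $r$ is joined to $v$. Apply Proposition~\ref{prop:plug}\ref{plug:forced} to the restriction of $F$ to this plug. It shows that $S_F(r)$ contains $k$ vertices of the plug, and hence does not contain $v$. So $v$ is an ancestor of $r$, and $r\in S_F(v)$. Thus $S_F(v)$ contains $k-c(v)$ tips and at most $c(v)$ vertices of $H$. By Proposition~\ref{prop:basic}\ref{basic:restrict}, the layout $F|V(H)$ is feasible. \qed
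\end{proof}


\section{XALP-hardness of \CTS}\label{sec:hard}

We now give the construction for Theorem~\ref{thm:hard}. We first design a rooted tree of \emph{slots}, called the \emph{frame}. We then build a tree $H$ whose capacities force every feasible layout to fill these slots from the bottom up. Each class is represented by a pendant subtree of $H$, called its \emph{lane}. Wherever a lane forks, there is enough capacity to put one of the two continuations in a side branch, and the other continuation has to move upwards. This selects one vertex of the class. Each edge of $X$ is represented by two slots that must be filled by two leaves. If both endpoints of the edge are selected, then both leaves need the lower slot.

Running a gadget for each class through consecutive nodes of $T$, and testing each edge at a position of its own, is a scheme used by Bodlaender, Groenland and Jacob~\cite{BGJ} and by de Vlas~\cite{deVlas}. The gadgets below realize it without creating any cycles.

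Let $(T,q,X)$ be an instance of TCMIS. We may assume that $q\ge1$ and that no class is empty. Root $T$ so that every node has at most two children. Number the vertices of each class $V$ from $1$ to $|V|$, and let $M$ be the largest size of a class. A class is \emph{active} at a node $t$ if it belongs to $t$ or to a child of $t$. At most $3q$ classes are active at any node. Assign each edge of $X$ to the highest node that contains one of its endpoints. The classes of both endpoints are active at that node.

\subsubsection{The Frame.}
For each node $t$ of $T$, the frame $R$ contains a vertical path of slots. The lowest slot of this path is its \emph{base}. The children of the base are the top slots of the paths for the children of $t$. Above the base, the path is divided into \emph{blocks} of three slots, and the blocks are grouped into \emph{rounds}. From bottom to top, there are $M$ initial rounds and then one round for each edge assigned to $t$. Every round contains one block for each class that is active at $t$, in some fixed order. The round of an edge $e$ ends with one additional block $B_e$.

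We write $B^1,B^2,B^3$ for the slots of a block $B$ from bottom to top, and $B^0$ for the slot directly below $B^1$. The bases and the slots $B^3$ are the \emph{spine slots}. In particular, $B^0$ is always a spine slot, and so is the root of $R$.

The vertices of $H$ are of four types: spine vertices, gates, pins and probes. For each vertex we will specify the slots that it \emph{fits}, as summarized in Figure~\ref{fig:round}.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccc|ccc|ccc|}
 & \multicolumn{3}{c|}{block of class $V$} & \multicolumn{3}{c|}{block of class $W$} & \multicolumn{3}{c|}{block of edge $e$}\\ \hline
spine & gate & pin & spine & gate & pin & spine & probe & probe & spine\\ \hline
\end{tabular}
\caption{The round of an edge $e$ between classes $V$ and $W$, with the lowest slot on the left. Blocks of other active classes are omitted. Each probe is adjacent to one of the two gates.}\label{fig:round}
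\end{figure}

\subsubsection{The Spine.}
For each spine slot there is a \emph{spine vertex} with the same name, which fits only that slot. For every block $B$, the vertex $B^3$ is adjacent to $B^0$ and has capacity $3$. A base is adjacent to its children in $R$, and its capacity is the number of these children. The spine vertices thus form a tree.

Every further vertex is attached by a single edge to an earlier vertex, its \emph{predecessor}, and is called a \emph{successor} of that vertex. Hence $H$ is a tree as well.

\subsubsection{The Lanes.}
Consider a class $V$ of size $m$. Its blocks lie on one vertical path of $R$. Call them $B_1,B_2,\dots$ from bottom to top. For each of these blocks $B_j$ we create
\begin{itemize}
\item \emph{gates} $g_{j,a}$ for $a\in[\min(j,m)]$, which fit the slot $B_j^1$, and
\item \emph{pins} $p_{j,a}$ for $a\in[\min(j+1,m)]$, which fit the slot $B_j^2$.
\end{itemize}
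The predecessor of $g_{1,1}$ is the spine vertex $B_1^0$. The predecessor of $p_{j,a}$ is $g_{j,\min(a,j)}$, and the predecessor of $g_{j+1,a}$ is $p_{j,a}$. So the gate $g_{j,a}$ has two pins as successors if $a=j<m$, and one otherwise. We refer to these as the pins \emph{of} the gate.

Every pin has capacity $1$. For a gate $g$, let $\pi(g)$ be its number of pins, and let $\delta(g)$ be the distance in $R$ between its slot and the slot of its predecessor. We set
\[
c(g)=\delta(g)+\pi(g)-1 .
\]

\subsubsection{The Probes.}
Let $e$ be an edge of $X$. We do the following for each of its two endpoints. Suppose that the endpoint is vertex number $i$ of class $V$, and let $B_j$ be the block of $V$ in the round of $e$. Since $j>M$, the gate $g_{j,a}$ exists for every $a\in[|V|]$. Attach a new leaf, called a \emph{probe}, to each of these gates.
\begin{itemize}
\item The probe of $g_{j,i}$ is \emph{urgent}. It fits only $B_e^1$ and has capacity $\dist_R(B_j^1,B_e^1)$.
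\item The other probes fit both $B_e^1$ and $B_e^2$ and have capacity $\dist_R(B_j^1,B_e^2)$.
\end{itemize}

This finishes the description of $(H,c)$. A round has at most $3(3q+1)$ slots. Every distance used above is measured along a path that is contained in two consecutive rounds and at most one base. It is therefore at most $18q+6$, and all capacities are at most $18q+7$. Each vertex of $H$ is named by a constant number of polynomially bounded indices, and its predecessor and capacity can be found by counting classes and edges. Rooting $T$ also takes only logarithmic space, so the whole construction does. Appendix~\ref{sec:correct} proves that $(H,c)$ has a feasible layout exactly when the TCMIS instance has a solution.


\section{Future Research}\label{sec:future}

We have determined the parameterized complexity of \TS{} and shown that trees are already as hard as general graphs. The reduction depends on exact capacities and gives no constant-factor gap. Proposition~\ref{prop:basic}\ref{basic:degree} yields a $2$-approximation on trees. It would be interesting to know whether trees admit an approximation scheme.

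The constant in Proposition~\ref{prop:pathwidth} has not been optimized, and our trees have large diameter. This leaves the complexity open for caterpillars and for trees of bounded diameter. The plugs also need degree $2k$. On trees, large degrees are unavoidable, but one can ask whether \TS{} is XALP-hard on general graphs of maximum degree three.

Finally, Theorem~\ref{thm:member} and Corollary~\ref{cor:time} determine the best exponent only up to a constant factor. We do not know whether time $f(k)n^{(1-\epsilon)k+\bigo(1)}$ is possible for some $\epsilon>0$.


\appendix

\section{Correctness of the Hardness Reduction}\label{sec:correct}

We complete the proof of Theorem~\ref{thm:hard}, using the notation of Section~\ref{sec:hard}.

\subsubsection{First Direction.}
Let $F$ be a feasible layout of $H$. We locate the frame inside $F$, starting from its leaves, and then read off an independent set.

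For a spine slot $s$, let $R_s$ consist of $s$ and its descendants in $R$. Given a map $\varphi\colon R_s\to V(H)$, we call the vertices in its image \emph{placed}. The map is a \emph{placement for $s$} if it is injective and has the following properties.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P:fit} Each vertex $\varphi(x)$ fits the slot $x$. The predecessor of every placed gate, pin or probe is placed.
\item\label{P:order} If $x$ is a descendant of $y$ in $R_s$, then $\varphi(x)$ is a descendant of $\varphi(y)$ in $F$. The placed vertices induce a connected subtree of $F$.
\item\label{P:wait} Every unplaced vertex that has a placed neighbor and is not a pin is an ancestor of $s$ in $F$.
\end{enumerate}
Note that $\varphi(s)=s$. By \ref{P:order}, the path in $F$ from a placed vertex up to $s$ contains only placed vertices. This has two consequences. First, an unplaced ancestor of any placed vertex is an ancestor of $s$, which is how we will verify \ref{P:wait}. Second, for every ancestor $v$ of $s$ and every $x\in R_s$,
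\begin{equation}\label{eq:distance}
\dist_F(\varphi(x),v)\ \ge\ \dist_R(x,s)+\dist_F(s,v),
\end{equation}
because the slots from $x$ to $s$ are mapped to distinct vertices of that path.

\begin{lemma}\label{lem:placement}
Every spine slot has a placement.
\end{lemma}
\begin{proof}
We use induction from the leaves of $R$.

\emph{Bases.} Let $s$ be a base with children $s_1,\dots,s_m$ in $R$, where $0\le m\le 2$. Take placements for the children. Their images are disjoint and avoid $s$, since no vertex fits slots in two different paths of the frame. By \ref{P:wait}, the vertex $s$ is an ancestor of each $s_i$. As $c(s)=m$, we get $S_F(s)=\{s_1,\dots,s_m\}$. So $\{s,s_1,\dots,s_m\}$ is connected in $F$, and every other neighbor of $s$ is an ancestor of $s$. The union of the placements, extended by $\varphi(s)=s$, is therefore a placement for $s$.

\emph{Blocks.} Let $B$ be a block, and let $\varphi$ be a placement for $s=B^0$. Write $u_i$ for the $i$-th ancestor of $s$ in $F$. The spine vertex $B^3$ is an unplaced neighbor of $s$ and has capacity $3$. By \ref{P:wait}, it equals $u_i$ for some $i\le3$. We will show that $u_3=B^3$, and that setting $\varphi(B^i)=u_i$ for $i\in[3]$ gives a placement for $B^3$. There are two cases.

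Suppose that $B$ is the $j$-th block $B_j$ of a class. Let $g$ be the gate of this block whose predecessor $w$ is placed. For $j=1$ we have $w=s$, and for $j>1$ we have $w=\varphi(B_{j-1}^2)$. In both cases the slot of $w$ is at distance $\delta(g)-1$ from $s$. Neither $g$ nor any of its successors is placed. By \ref{P:wait}, we have $g=u_i$ for some $i$, and \eqref{eq:distance} gives
\[
\delta(g)-1+i\ \le\ \dist_F(w,g)\ \le\ c(g)\ =\ \delta(g)-1+\pi(g).
\]
Hence $i\le\pi(g)\le2$. Also note that a pin of $g$ has capacity $1$, so it can be an ancestor of $g$ only if it is the parent of $g$.

Assume that $i=2$. Then $g$ has two pins, and the path from $g$ to $w$ uses all of its capacity. So each of the pins lies on this path or is the parent of $g$. The only unplaced vertex on the path below $g$ is $u_1$. Thus the two pins are $u_1$ and $u_3$, which leaves no position for $B^3$. This is a contradiction.

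We conclude that $g=u_1$. The path from $g$ to $w$ now contains no successor of $g$ and has length at least $\delta(g)$. By Proposition~\ref{prop:basic}\ref{basic:path}, at most $\pi(g)-1$ successors of $g$ are descendants of $g$. Since at most one of its pins is an ancestor, exactly one is, and this pin is $u_2$. Moreover, if $g$ has a probe, then that probe is an ancestor of $g$. The capacity of $u_2$ is used up by $g$, so its successor, if there is one, is an ancestor of $u_2$. Finally, $B^3$ must be $u_3$.

Suppose instead that $B=B_e$ for an edge $e$. For each endpoint of $e$, the block of its class in the round of $e$ contains a placed gate $\varphi(x)$. The probe of this gate is unplaced, so it is an ancestor of $s$ by \ref{P:wait}. Its capacity is $\dist_R(x,s)+1$ if it is urgent and $\dist_R(x,s)+2$ otherwise. By \eqref{eq:distance}, the two probes are $u_1$ and $u_2$, and $u_2$ is not urgent. They have no neighbors besides their gates. Again $B^3$ must be $u_3$.

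In both cases, the extended map is injective and satisfies \ref{P:fit} and \ref{P:order}. The capacity of $u_3$ is used up by $u_2$, $u_1$ and $s$, so all its other neighbors are ancestors of it. We have now shown, for each $i\in[3]$, that every unplaced neighbor of $u_i$ that is not a pin is an ancestor of $u_i$. Together with \ref{P:wait} for $s$, this gives \ref{P:wait} for $B^3$. \qed
\end{proof}

Take a placement for the root of $R$. In the lane of a class $V$, exactly one gate and one pin of each block are placed, and by \ref{P:fit} they form a path. For $j\ge M$, the predecessor of $p_{j,a}$ is $g_{j,a}$ and the predecessor of $g_{j+1,a}$ is $p_{j,a}$. So there is an index $i_V$ such that $g_{j,i_V}$ is the placed gate for every $j\ge M$. Select vertex number $i_V$ from each class $V$.

Let $e$ be an edge of $X$. The slots $B_e^1$ and $B_e^2$ hold two distinct probes with placed predecessors, one from the class of each endpoint. If both endpoints were selected, then both probes would be urgent. But no urgent probe fits $B_e^2$. The selected vertices are therefore independent.

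\subsubsection{Second Direction.}
Suppose that the TCMIS instance has a solution, and let it contain vertex number $i_V$ of each class $V$. We fill the slots of $R$ as follows.
\begin{itemize}
\item Each spine vertex goes into its own slot.
\item For the $j$-th block $B_j$ of a class $V$, the slot $B_j^1$ receives $g_{j,\min(i_V,j)}$ and the slot $B_j^2$ receives $p_{j,\min(i_V,j+1)}$.
\item For an edge $e$, exactly two of the gates placed in its round have a probe. At most one of these probes is urgent, since the solution is independent. Put them into $B_e^1$ and $B_e^2$, with the urgent one, if there is one, in $B_e^1$.
\end{itemize}
This turns $R$ into a rooted tree on some of the vertices of $H$, which we again call placed. Make every other vertex a child of its predecessor, and call the resulting rooted tree $F$. The predecessor of a placed vertex is placed and lies below it. Adjacent spine vertices are also comparable. Hence $F$ is a layout of $H$.

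We first check the spans of the placed vertices. The only successors of spine vertices are the first gates of the lanes, and these are placed above them. So each vertex $B^3$ has span $3$, and the span of a base is its number of children in $R$. The successor of a placed pin, if there is one, is placed above it, so the pin has span $1$. A placed gate $g$ has exactly $\pi(g)-1$ unplaced successors. These are its children, and its other successors are ancestors, so its span is $\delta(g)+\pi(g)-1=c(g)$. A placed probe is in a slot that it fits, so its distance to its gate is at most its capacity.

All successors of an unplaced vertex are unplaced, so the span of such a vertex is its number of successors. This is $0$ for a probe and at most $1$ for a pin. A gate $g$ has at most one probe, since the endpoints of an edge lie in different classes. An unplaced gate is not the first gate of its lane, so $\delta(g)\ge2$ and its span is at most $\pi(g)+1\le c(g)$. Thus $F$ is feasible, and Theorem~\ref{thm:hard} follows. \qed


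\section{Remaining Proofs}\label{sec:remaining}

\begin{proof}[of Proposition~\ref{prop:basic}]
For \ref{basic:path}, the set $S_F(v)$ contains all vertices of the path from $v$ to $w$ except $v$. It also contains the $m$ further neighbors.

For \ref{basic:restrict}, the ancestors of any vertex form a chain, so the restricted relation defines a rooted forest on $U$. Each edge of $G[U]$ has comparable endpoints and thus lies within one tree of this forest. Since $G[U]$ is connected, the forest is a single tree and hence a layout. The inclusion holds because a descendant in $F|U$ is also a descendant in $F$.

For \ref{basic:degree}, consider a vertex in a layout of span $k$. At most $k$ of its neighbors are descendants. By \ref{basic:path}, all others are among its $k$ nearest ancestors. So its degree is at most $2k$. If $G$ is a tree, then $G$ with any choice of root is a layout of itself in which the span of a vertex is its number of children. \qed
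\end{proof}

\begin{proof}[of Proposition~\ref{prop:pathwidth}]
We use a standard observation. Let $P$ be a path in a tree, and suppose that every component left after deleting $P$ has pathwidth at most $w$. Then the tree has pathwidth at most $w+1$. Indeed, for each vertex $v$ of $P$ in order, list decompositions of the components attached to $v$ and add $v$ to all their bags. Between consecutive vertices of $P$, insert a bag that contains just those two vertices. Applying this repeatedly to single vertices also shows that trees of bounded diameter have bounded pathwidth.

In the reduction from \textsc{Clique}, the tree $T$ has one node, so the spine is a path. Consider the final tree, including its plugs, and delete paths in three stages. First delete the spine. Next, in the lane of each class of size $m$, delete the path formed by the vertices $g_{j,\min(m,j)}$ and $p_{j,\min(m,j+1)}$. The remaining gates and pins of this lane form one path $p_{a,a},g_{a+1,a},p_{a+1,a},\dots$ for each $a<m$, and these paths lie in different components. Delete them in the third stage.

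Each remaining component is a plug, or a probe together with its plugs. Its diameter is bounded by an absolute constant. Three applications of the observation now bound the pathwidth of the whole tree by an absolute constant. \qed
\end{proof}

\end{document}
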